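\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Reality Conditions and the Exact Robertson-Walker Universe
in Pseudo-complex General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dark energy of the pseudo-complex Robertson-Walker model has so far been
described by an ansatz with a fitted parameter $\beta$. Treating it as the
reaction to an algebraic reality condition on the metric, we derive this
ansatz. Exactly one generally covariant condition produces dark energy, the
reality of the volume element, and it fixes $\beta=1$. The flat dust model is
solved exactly for every $\beta>0$, and the observed radius never undergoes a
big rip. For $\beta=1$ the solution is elementary and the acceleration is
transient. For an explicit range of initial data the observed equation of
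state crosses $w=-1$ from below.
\end{abstract}

\section{Introduction}

Among the algebraic extensions of {\it General Relativity} (GR) is the
pseudo-complex ({\it pc}) theory of Hess and Greiner \cite{hg}. It consists
of two copies of GR and a modified variational principle, which adds a source
$\xi^\mu_\nu$ to one of them. Hess, Maghlaoui and Greiner \cite{hmg} applied
it to the Robertson-Walker (RW) universe. (That article is called (I) below.)
The source then has two components, $\xi_0$ and $\xi_1$, which the theory did
not determine. With the ansatz $\xi_1=\beta\xi_0$, and with the radii of the
two copies set equal, the main result of (I) reads, for dust,
\beq
R_r''=\frac{c^2}{12}(3\beta-1)\Lambda R_r^{3\beta-2}
-\frac{4\pi\kappa}{3}\rho_0R_r^{-2}~.
\label{old}
\eeq
Here $R_r$ is the observed radius and $\kappa$ the gravitational constant.
Eq.~(\ref{old}) predicts eternal acceleration for $\beta>\frac13$ and a big
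rip for $\beta>1$.

Later, the modified variational principle was reinterpreted as a variation
under the constraint of a real length element \cite{book,ppnp,obs}. The
multiplier gives a term $\lambda u_\mu u_\nu$, while a term
$\alpha g_{\mu\nu}$ is put into the action separately. The value of $\beta$
remained free, and a recent fit to DESI data gave $\beta=1.0426\pm0.0144$
\cite{mhwz}. In \cite{whz} the two sets of Friedmann equations were formally
reduced to one equation for the vacuum energy, but the explicit equation of
state was left open.

In this contribution we remove both the ansatz and the approximation. We keep
the idea of \cite{book,ppnp} that $\xi^\mu_\nu$ is a force of constraint, but
we do not prescribe which quantity is real. Instead, we classify all
algebraic possibilities. The model can then be solved exactly.
Eq.~(\ref{old}) turns out to be the first order of this solution in
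$\Lambda$, and the exact future of the universe is very different.

Several ideas are borrowed from other theories. A fixed volume element makes
$\Lambda$ an integration constant, as is known from unimodular gravity
\cite{af,unruh,ht}. Barvinsky and Kamenshchik \cite{bk} showed that a
relation between lapse and spatial volume produces a barotropic fluid. The
observed metric used below has the form of the composite metric of bigravity
\cite{drhr}. R\"as\"anen \cite{ras} showed that the average of two Friedmann
regions can behave unlike either of them. A frame-dependent crossing of
$w=-1$ has been found in a unimodular scalar-tensor theory with two metrics
\cite{bimod}; our model has no scalar field. To our knowledge, the
classification of the {\it pc} reality conditions, the exact solution and its
consequences are new.

Section 2 states the assumptions and classifies the covariant reality
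conditions. In section 3 the $\xi$ functions of the RW metric are derived.
The equations of motion are solved in section 4, the consequences are worked
out in section 5, and section 6 contains the conclusions.

\section{Pseudo-complex variables and reality conditions}

A pseudo-complex number is $X=x_1+Ix_2$ with $I^2=1$. The elements
$\sigma_\pm=\frac12(1\pm I)$ satisfy $\sigma_\pm^2=\sigma_\pm$ and
$\sigma_+\sigma_-=0$, and
\beq
X=X_+\sigma_++X_-\sigma_-~,\qquad F(X)=F(X_+)\sigma_++F(X_-)\sigma_-~.
\label{func}
\eeq
The pseudo-real part of $X$ is $\frac12(X_++X_-)$, and $X$ is real when
$X_+=X_-$.

Space-time is a four-dimensional surface $X^\mu_\pm(x)$ in the space of
{\it pc} coordinates. On it the length element is
\beq
d\omega^2=\left(g^+_{\mu\nu}\sigma_++g^-_{\mu\nu}\sigma_-\right)
dx^\mu dx^\nu~,
\eeq
with two Lorentzian metrics $g^\pm$. Any dependence on the minimal length $l$
of the theory is contained in them.

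The variational principle of (I) requires $\delta S$ to be proportional to
$\sigma_-$. It leads to
\beq
G^\mu_\nu[g^+]=\frac{8\pi\kappa}{c^2}\,T^{\mu}_{+\nu}~,\qquad
G^\mu_\nu[g^-]=\frac{8\pi\kappa}{c^2}\,T^{\mu}_{-\nu}+\xi^\mu_\nu~,
\label{einstein}
\eeq
where the sign of the Einstein tensor is chosen such that $G^0_0>0$ for a
positive density. On a solution,
\beq
\delta S_+=0~,\qquad
\delta S_-\propto\int\xi^{\mu\nu}\,\delta g^-_{\mu\nu}\sqrt{-g^-}\,d^4x~.
\label{work}
\eeq
As in (I), matter is conserved in each sector. The Bianchi identity of $g^-$
then gives $\nabla_\mu\xi^\mu_\nu=0$.

Eqs.~(\ref{einstein}) do not determine $\xi^\mu_\nu$, so some further input
is unavoidable. {\it We make two assumptions.}

i) The sectors are connected by a {\it reality condition}: some set $Q$ of
continuous functions of the metric components, without derivatives, is real.
By (\ref{func}) this means
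\beq
Q(g^+)=Q(g^-)
\label{Q}
\eeq
at every point. For given $g^+$, the admissible $g^-$ form the connected
branch of (\ref{Q}) which contains $g^-=g^+$.

ii) The tensor $\xi^\mu_\nu$ is the reaction to this condition in the sense
of d'Alembert. That is, $\delta S_-$ vanishes for all variations of $g^-$
which respect (\ref{Q}) at fixed $g^+$.

\begin{center}
{\bf The covariant reality conditions:}
\end{center}

We call (\ref{Q}) {\it covariant} if its validity does not depend on the
coordinates. It is then preserved by $g^\pm\to M^Tg^\pm M$ for all
$M\in GL(4,\mathbb R)$. At a given point we may thus take $g^+=\eta$, the
Minkowski metric. Define
\beq
K=\left\{M\in GL(4,\mathbb R)~|~Q(M^T\eta M)=Q(\eta)\right\}~.
\eeq
Let $M_1,M_2\in K$. Transforming the condition for $M_1$ with $M_2$ gives
\beq
Q\left((M_1M_2)^T\eta\,M_1M_2\right)=Q(M_2^T\eta M_2)=Q(\eta)~.
\eeq
Transforming it with $M_1^{-1}$ shows that $M_1^{-1}\in K$. Hence $K$ is a
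group. It contains the Lorentz group, and it is closed because $Q$ is
continuous. By Cartan's theorem a closed subgroup of $GL(4,\mathbb R)$ is a
Lie subgroup, whose identity component $K_0$ is fixed by its Lie algebra
\cite{hall}.

Every Lorentzian metric has the form $M^T\eta M$, and the map
$M\mapsto M^T\eta M$ is open. The solutions $g^-$ of (\ref{Q}) therefore
decompose into orbits of $K_0$, which are connected and relatively open. The
admissible branch is the orbit through $\eta$.

An element $Y$ of the Lie algebra of $K$ changes the metric by
$Y^T\eta+\eta Y$. These changes form a Lorentz invariant space $W$ of
symmetric tensors. The kernel of $Y\mapsto Y^T\eta+\eta Y$ is the Lorentz
algebra, which lies in the Lie algebra of $K$. Thus $W$ determines $K_0$.

The symmetric tensors are the sum of two inequivalent irreducible
representations, the multiples of $\eta$ and the traceless tensors. So $W$ is
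zero, one of these two, or everything. Correspondingly, $K_0$ is the
restricted Lorentz group, its product with the dilatations,
$SL(4,\mathbb R)$, or $GL^+(4,\mathbb R)$. By (\ref{work}), assumption ii)
says that $\xi^{\mu\nu}$ annihilates the allowed $\delta g^-_{\mu\nu}$ at
each point. {\it There are therefore exactly four cases:}

\begin{center}
\begin{tabular}{llll}
\hline
 & real quantity & condition & reaction \\
\hline
a) & length element & $g^-=g^+$ & unrestricted \\
b) & light cone & $g^-=e^{2\phi}g^+$ & $\xi^\mu_\mu=0$ \\
c) & volume element & $\det g^-=\det g^+$ &
$\xi^\mu_\nu=\Lambda\delta^\mu_\nu$ \\
d) & none & none & $\xi^\mu_\nu=0$ \\
\hline
\end{tabular}
\end{center}

In case a) there is only one metric. By the first of Eqs.~(\ref{einstein}) it
obeys ordinary GR, whatever the value of $l$. In case b) the source is
traceless, like radiation, and in an expanding universe it decays faster than
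dust. In case c) the Bianchi identity gives $\partial_\nu\Lambda=0$.

{\it The reality of the volume element is thus the only covariant condition
which produces dark energy, and it yields a constant $\Lambda$ in the
$\sigma_-$ sector.} No symmetry of space-time has been used. Case a) also
shows that the reality of $d\omega^2$ for all displacements has to be given
up if (\ref{einstein}) is to differ from GR.

\section{Pseudo-complex Robertson-Walker Metric and the $\xi$ Functions}

With common comoving coordinates the two length elements are
\beq
d\omega_\pm^2=N_\pm^2(dx^0)^2-R_\pm^2\,d\Sigma_k^2~,\qquad
c\,dt_\pm=dX^0_\pm=N_\pm dx^0~.
\eeq
Here $d\Sigma_k^2$ has constant curvature $k$, and the positive functions
$N_\pm$, $R_\pm$ depend on $x^0$. Following (I), the observed radius and time
are the pseudo-real parts
\beq
R_r=\tfrac12(R_++R_-)~,\qquad t=\tfrac12(t_++t_-)~.
\label{proj}
\eeq
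A prime denotes $d/dt$. Put $H_\pm=d\ln R_\pm/dt_\pm$ and
$\xi^\mu_\nu={\rm diag}(\xi_0,\xi_1,\xi_1,\xi_1)$. Then
\begin{align}
H_+^2+\frac{kc^2}{R_+^2}&=\frac{8\pi\kappa}{3}\rho_+~,\label{fp}\\
H_-^2+\frac{kc^2}{R_-^2}&=\frac{8\pi\kappa}{3}\rho_-+\frac{c^2}{3}\xi_0~,
\label{fm}\\
\frac{d\xi_0}{d\ln R_-}&=3(\xi_1-\xi_0)~.\label{bal}
\end{align}
During expansion the spatial components of (\ref{einstein}) follow from these
equations and the conservation of matter.

Eq.~(\ref{fp}) shows why the two radii must be kept apart. For flat dust it
gives $R_+\propto t_+^{2/3}$. Suppose that $R_-/R_+$ and $dt_-/dt_+$ have
stayed within $\epsilon$ of unity since the big bang. Then
$R_r\propto t^{2/3}(1+O(\epsilon))$, which is a universe without dark energy.
{\it A dark energy comparable to the matter density requires pseudo-imaginary
parts of cosmological size.} This conclusion is independent of assumptions i)
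and ii).

\begin{center}
{\bf Derivation of $\xi_1=\beta\xi_0$:}
\end{center}

To include all models of (I), we now ask for less than covariance. Let $k=0$,
let $Q$ depend on $N$ and $R$, and apply ii) to homogeneous and isotropic
variations. We require only that (\ref{Q}) is unaffected by rescaling $x^0$
and by rescaling the comoving coordinates. These operations multiply both
$N_\pm$, or both $R_\pm$, by a common factor.

By the argument of section 2, the pairs $(\ln(N_-/N_+),\ln(R_-/R_+))$ which
satisfy (\ref{Q}) form a closed subgroup of $\mathbb R^2$. Its identity
component is the origin, a line or the plane. The origin and the plane are
the cases a) and d). For the lines we use
\beq
\xi^{\mu\nu}\delta g^-_{\mu\nu}
=2\left(\xi_0\frac{\delta N_-}{N_-}+3\xi_1\frac{\delta R_-}{R_-}\right)=0~.
\label{virt}
\eeq
On the line $R_-=R_+$ the variation $\delta N_-$ is free. Then $\xi_0=0$, and
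(\ref{bal}) gives $\xi_1=0$. Every other line has the form
\beq
N_+R_+^{3\beta}=N_-R_-^{3\beta}
\label{line}
\eeq
with a constant $\beta$. Inserting
$\delta N_-/N_-=-3\beta\,\delta R_-/R_-$ into (\ref{virt}) and integrating
(\ref{bal}), we find
\beq
\xi_1=\beta\xi_0~,\qquad \xi_0=\Lambda R_-^{3(\beta-1)}~.
\label{xi}
\eeq
{\it The ansatz of (I), including the constancy of $\beta$, is therefore the
only nontrivial possibility.} It comes together with Eq.~(\ref{line}), which
relates the clocks of the two sectors and has no counterpart in (I).

If $d\omega^2$ is real only along the comoving world lines, then $\beta=0$
and the source is dust. This corresponds to the term $\lambda u_\mu u_\nu$ of
\cite{ppnp,obs}. The covariant cases b) and c) are $\beta=-\frac13$ and
$\beta=1$. All other values need a preferred frame.

\section{Solving the Equations of Motion Exactly}

Eq.~(\ref{line}) provides a real evolution parameter $V$, with
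$dV=R_\pm^{3\beta}dt_\pm$. For $\beta=1$ it is the four-volume time of
unimodular gravity \cite{unruh,ht}. We adopt (\ref{line}) also for $k\ne0$.
For any barotropic matter, (\ref{fp}), (\ref{fm}) and (\ref{xi}) give
$H_\pm$ as functions of $R_\pm$, and the model reduces to the quadratures
\beq
V=\int\frac{R_\pm^{3\beta-1}dR_\pm}{H_\pm}~,\qquad
t_\pm=\int\frac{dR_\pm}{R_\pm H_\pm}~.
\eeq

We carry them out for $k=0$, $\beta>0$, $\Lambda>0$ and dust,
$\rho_\pm=\rho_{0\pm}R_\pm^{-3}$. As noted in (I), the integration constant
$\rho_0$ is in general pseudo-complex. Define
\beq
r=\left(\frac{\rho_{0-}}{\rho_{0+}}\right)^{\frac{1}{3+6\beta}},\qquad
R_*^{3\beta}=\frac{8\pi\kappa\rho_{0-}}{c^2\Lambda}~,\qquad
t_*^2=\frac{R_*^3}{6\pi\kappa\rho_{0-}}~.
\eeq
A real $\rho_0$ corresponds to $r=1$. We use the variables
\beq
y=\left(\frac{R_-}{R_*}\right)^{3/2},\qquad
s=\left(\frac{rR_+}{R_*}\right)^{3/2},\qquad \tau=\frac{t_-}{t_*}~.
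\eeq
Eqs.~(\ref{fp}), (\ref{fm}) and (\ref{line}) become, in this order,
\beq
dt_+=t_*r^{3\beta}ds~,\qquad \frac{dy}{d\tau}=\sqrt{1+y^{2\beta}}~,\qquad
s^{2\beta}ds=y^{2\beta}d\tau~.
\label{odes}
\eeq
Counting each $t_\pm$ from the big bang of its own sector, we obtain
\beq
\tau=\int_0^y\frac{dz}{\sqrt{1+z^{2\beta}}}~,\qquad
s^{2\beta+1}=D+(2\beta+1)\int_0^y\frac{z^{2\beta}dz}{\sqrt{1+z^{2\beta}}}~.
\label{ints}
\eeq
{\it The general expanding solution is thus}
\beq
R_r=\frac{R_*}{2}\left(y^{2/3}+\frac{s^{2/3}}{r}\right)~,\qquad
t=\frac{t_*}{2}\left(\tau+r^{3\beta}s\right)~.
\label{sol}
\eeq
The constant $D$ measures a delay between the two big bangs. Its relative
effect on $s$ decays as $D/s^{2\beta+1}$. From now on both sectors start
together, $D=0$. In the covariant case the integrals are elementary:
\beq
\beta=1:\qquad y=\sinh\tau~,\qquad
s^3=\tfrac32\left(\sinh\tau\cosh\tau-\tau\right)~.
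\label{elem}
\eeq

\begin{center}
{\bf The deceleration parameter:}
\end{center}

Let a dot denote $d/d\ln R_-=\frac32\,d/d\ln y$, and define
\beq
\theta=\frac{y^{2\beta}}{1+y^{2\beta}}~,\qquad
h=\frac{d\ln R_+}{d\ln R_-}=\frac{(y/s)^{2\beta+1}}{\sqrt{1+y^{2\beta}}}~,
\qquad \chi=\frac{R_-}{R_+}=r\left(\frac ys\right)^{2/3}.
\label{defs}
\eeq
Differentiation of $hs^{2\beta+1}=y^{2\beta+1}/\sqrt{1+y^{2\beta}}$ gives
\beq
d\left(hs^{2\beta+1}\right)
=\left(1-\frac{\beta\theta}{2\beta+1}\right)d\left(s^{2\beta+1}\right)~.
\eeq
So $h$ is the average of the bracket over the past, with weight
$d(s^{2\beta+1})$. As $y\to\infty$, $\theta$ rises from 0 to 1 and the total
weight diverges. Hence $h$ falls monotonically from 1 to
$(\beta+1)/(2\beta+1)$. Since $y/s\to1$ at the big bang and
$\dot\chi=(1-h)\chi$, we have $y>s$, and $\chi$ grows from $r$ to infinity.
We also need
\beq
\dot h=\tfrac32h\left[(2\beta+1)(1-h)-\beta\theta\right]~,\qquad
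\dot H_-/H_-=\tfrac32(\beta\theta-1)~.
\label{dots}
\eeq
Because $dt_+=\chi^{3\beta}dt_-$,
\beq
R_r'=R_+H_-\,\frac{h+\chi}{1+\chi^{3\beta}}~,\qquad
\frac{\dot R_r}{R_r}=\frac{h+\chi}{1+\chi}~.
\label{vel}
\eeq
The logarithmic derivative of the first expression is
\beq
\frac{d\ln R_r'}{d\ln R_-}=h+\tfrac32(\beta\theta-1)
+\frac{\dot h+(1-h)\chi}{h+\chi}
-\frac{3\beta(1-h)\chi^{3\beta}}{1+\chi^{3\beta}}~.
\eeq
For $q=-R_r''R_r/R_r'^2=-d\ln R_r'/d\ln R_r$ this yields
\beq
-q\,\frac{h+\chi}{1+\chi}=A+\frac{B}{1+\chi^{3\beta}}-\frac{C}{h+\chi}~,
\label{q}
\eeq
with
\beq
B=3\beta(1-h)~,\qquad A=\tfrac12(3\beta\theta-1)-B~,\qquad
C=h(1-h)-\dot h~.
\eeq
{\it Eq.~(\ref{q}) is the exact replacement of Eq.~(\ref{old}).} The
constant $r$ enters only through $\chi$.

\section{Consequences}

We begin with the distant future, for any $\beta>0$. For large $y$,
Eq.~(\ref{ints}) gives
$s^{2\beta+1}\simeq\frac{2\beta+1}{\beta+1}y^{\beta+1}$, so that
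$s\to\infty$ and $s/y\to0$. By (\ref{odes}), also $\tau/s\to0$. In
(\ref{sol}) the radius is then dominated by the $\sigma_-$ sector and the
time by the $\sigma_+$ sector. In (\ref{q}) only $A$ survives. Therefore
\beq
R_r\simeq{\rm const}\cdot t^{\,\frac{2(2\beta+1)}{3(\beta+1)}}~,\qquad
q\to\frac{1-\beta}{2(2\beta+1)}~.
\label{late}
\eeq
The four scenarios of (I) change as follows:

\begin{center}
\begin{tabular}{cll}
\hline
$\beta$ & from Eq.~(\ref{old}) & exact \\
\hline
$1/2$ & $R_r\propto t^{4/3}$ & $R_r\propto t^{8/9}$ \\
$2/3$ & $R_r\propto t^{2}$ & $R_r\propto t^{14/15}$ \\
$1$ & exponential growth & $R_r\propto t$ \\
$4/3$ & big rip & $R_r\propto t^{22/21}$ \\
\hline
\end{tabular}
\end{center}

For $\beta>1$ the radius $R_-$ does diverge at a finite $t_-$, but this
moment lies at $t=\infty$.

The absence of a rip does not depend on flatness or on dust. Take any $k$ and
any finite mixture of fluids with $\rho\ge0$ and constant $p/\rho\ge0$, and
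count $t_\pm$ and $V$ from some instant. By (\ref{fp}), $dR_+/dt_+$ is
bounded at large $R_+$. For $\beta\le\frac13$, Eq.~(\ref{fm}) bounds
$dR_-/dt_-$ in the same way, so that $R_r$ grows at most linearly in $t$.

For $\beta>\frac13$ the bound on $R_+$ gives
$V\le{\rm const}\,(1+t_+)^{3\beta+1}$. Moreover,
\beq
\frac{d}{dV}R_-^{3(\beta+1)/2}
=\tfrac32(\beta+1)\,H_-R_-^{-3(\beta-1)/2}
\eeq
is bounded at large $R_-$, again by (\ref{fm}). With $t_+\le2t$ it follows
that
\beq
R_r\le{\rm const}\,(1+t)^{\frac{2(3\beta+1)}{3(\beta+1)}}~,
\eeq
and the exponent is smaller than 2. {\it For no value of $\beta$ can the
observed radius grow exponentially or diverge at a finite time.}

\begin{center}
{\bf Transient acceleration in the covariant model:}
\end{center}

We return to flat dust and set $\beta=1$. Then
\beq
\theta=\tanh^2\tau~,\qquad
h=\frac{2\theta}{3}\left(1-\frac{\tau}{\sinh\tau\cosh\tau}\right)^{-1}.
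\eeq
The sign of $q$ can be determined at three epochs, for {\it every} $r>0$.

\noindent
{\bf a) $\tau\to0$}: Here $\theta\to0$ and $h\to1$, so that $q\to\frac12$.
The universe decelerates.

\noindent
{\bf b) $\tau=\ln9$}: Here $\sinh\tau=\frac{40}{9}$ and
$\cosh\tau=\frac{41}{9}$. To three decimals, $h=0.712$, $A=0.063$, $B=0.865$
and $C=0.298$. The right hand side of (\ref{q}) therefore exceeds
\beq
0.06+\frac{0.86}{1+\chi^3}-\frac{0.3}{0.7+\chi}
=\frac{0.344+\chi\,(0.92-0.258\chi^2+0.06\chi^3)}{(1+\chi^3)(0.7+\chi)}~.
\eeq
For $\chi>0$ the cubic in the bracket has its minimum at
$\chi=\frac{43}{15}$, where it is larger than $0.2$. Hence $q<0$ whatever the
value of $\chi$. The universe accelerates.

\noindent
{\bf c) $\tau\to\infty$}: Here $A=O(\tau e^{-2\tau})$, $B\to1$ and
$C\to\frac29$, while $\chi$ grows as $e^{2\tau/9}$. The last term of
(\ref{q}) dominates, and $q\simeq2/(9\chi)>0$. The universe decelerates
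again.

{\it The covariant model thus always has an accelerated epoch, and the
acceleration always ends.} Since $R_r\propto t$ at late times,
$\int dt/R_r$ diverges and there is no event horizon.

\begin{center}
{\bf The observed equation of state:}
\end{center}

For general $\beta$ put $\mu=r/(1+r)$ and $\nu=r^{3\beta}/(1+r^{3\beta})$.
Up to constant factors, $R_r^{3/2}$ and $t$ are
\beq
b=\left[(1-\mu)s^{2/3}+\mu y^{2/3}\right]^{3/2}~,\qquad
u=(1-\nu)\tau+\nu s~,
\label{bu}
\eeq
and $db/du\to1$ at the big bang. An observer who uses GR writes
$(R_r'/R_r)^2=\frac{8\pi\kappa}{3}(\rho_m+\rho_{\rm eff})$, where
$\rho_m\propto R_r^{-3}$ is normalized by the early expansion. The matter
fraction $\Omega_m$, the dark energy density and its equation of state are
then
\beq
\Omega_m=\left(\frac{db}{du}\right)^{-2},\qquad
\rho_{\rm eff}\propto\frac{(db/du)^2-1}{b^2}~,
\label{eff}
\eeq
\beq
w=-1-\frac{d\ln\rho_{\rm eff}}{d\ln b^2}=\frac{2q-1}{3(1-\Omega_m)}~.
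\label{w}
\eeq

The density $\rho_{\rm eff}$ is always positive. Indeed, $dy/ds=y/(hs)>1$,
and the convexity of $x^{-1/2}$ gives
\beq
\frac{db}{ds}>b^{1/3}\left[(1-\mu)s^{-1/3}+\mu y^{-1/3}\right]\ge1~,
\eeq
whereas $du/ds=\nu+(1-\nu)(s/y)^{2\beta}<1$. Thus $db/du>1$, and $w$ is a
continuous function of time.

We can now locate the result of (I). For small $\tau$, both $y/\tau$ and
$s/\tau$ are power series in $\tau^{2\beta}$, which at fixed $t_-$ is
proportional to $\Lambda$. For $r=1$, Eq.~(\ref{bu}) gives
\beq
b-u=\frac{y-\tau}{2}+O(\tau^{4\beta+1})
=\frac{u^{2\beta+1}}{4(2\beta+1)}+O(u^{4\beta+1})~.
\eeq
Hence $(db/du)^2=1+\frac12b^{2\beta}+O(b^{4\beta})$. This is the Friedmann
equation with $\Lambda/2$ in place of $\Lambda$, and its derivative is
(\ref{old}). {\it Eq.~(\ref{old}) is the first order in $\Lambda$ of the
solution with real $\rho_0$.}

For $\beta=1$ we go one order further. Omitting terms of order $\tau^6$,
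Eq.~(\ref{elem}) gives
\beq
\ln\frac y\tau=\frac{\tau^2}{6}-\frac{\tau^4}{180}~,\qquad
\ln\frac s\tau=\frac{\tau^2}{15}-\frac{\tau^4}{3150}~.
\eeq
Substitution into (\ref{bu}) leads to
\begin{align}
\ln\frac b\tau&=\left(\frac1{15}+\frac\mu{10}\right)\tau^2
+\left(\frac{\mu(1-\mu)}{300}-\frac{1-\mu}{3150}-\frac{\mu}{180}\right)
\tau^4~,\nonumber\\
\ln\frac u\tau&=\frac{\nu}{15}\tau^2
+\left(\frac{\nu(1-\nu)}{450}-\frac{\nu}{3150}\right)\tau^4~.
\end{align}
With $\tau^2=u^2-\frac{2\nu}{15}u^4+\dots$ we get
$\ln(b/u)=d_1u^2+d_2u^4+\dots$, where
\begin{align}
d_1&=\frac{2+3\mu-2\nu}{30}~,\nonumber\\
d_2&=\frac{\mu(1-\mu)}{300}-\frac{1-\mu-\nu}{3150}-\frac{\mu}{180}
-\frac{\nu(1-\nu)}{450}-\frac{2\nu d_1}{15}~.
\end{align}
Eq.~(\ref{eff}) now reads $1-\Omega_m=6d_1u^2+\dots$ and
$\rho_{\rm eff}\propto6d_1+(10d_2+2d_1^2)u^2+\dots$. Collecting terms,
$10d_2+2d_1^2=P/525$ with
\beq
P=3+4\mu-7\mu^2-66\nu-84\mu\nu+63\nu^2~.
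\eeq
From (\ref{w}) we finally obtain
\beq
w=-1-\frac{P}{21\,(2+3\mu-2\nu)^2}\,(1-\Omega_m)
+O\left((1-\Omega_m)^2\right)~.
\label{early}
\eeq

At arbitrary times, (\ref{vel}) and (\ref{eff}) give
\beq
\Omega_m^{-1/2}=\cosh\tau\;\frac{h+\chi}{1+\chi}\;\frac{1+r^3}{1+\chi^3}
\left[\frac{r(1+\chi)}{\chi(1+r)}\right]^{3/2}.
\label{om}
\eeq
This grows as $e^{\tau/3}$. Thus $\Omega_m\to0$, and with $q\to0$ we find
$w\to-\frac13$. {\it Although $\Lambda$ is constant, the observed $w$ evolves
from $-1$ to $-\frac13$.} Two cases are of special interest.

\noindent
{\bf a) $r=1$}: The model has no more parameters than the flat $\Lambda$CDM
model. Here $P=-35$, and the evolution begins as
$w=-1+\frac4{15}(1-\Omega_m)$.

\noindent
{\bf b) $0<r\le\frac13$}: Now $\mu\le\frac14$ and $\nu\le\frac1{28}$, so that
\beq
P\ge3-\tfrac{66}{28}+\mu-7\mu^2>\tfrac{9}{14}-\tfrac{7}{16}>0~.
\eeq
By (\ref{early}), $w<-1$ at early times. Since $w$ is continuous and tends to
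$-\frac13$, {\it it crosses the value $-1$ from below}. This happens although
each sector contains only dust and at most a cosmological constant, and thus
obeys the null energy condition. No crossing is possible in (\ref{old}),
where $w=-\beta$ is constant.

As an illustration we evaluate (\ref{q}), (\ref{w}) and (\ref{om}) at
$\tau=\ln5$. There $h=0.7655$, $\chi=1.1653\,r$, $A=0.0746$, $B=0.7036$ and
$C=0.3501$.

\begin{center}
\begin{tabular}{cccc}
\hline
$r$ & $\Omega_m$ & $q$ & $w$ \\
\hline
$1/5$ & $0.332$ & $-0.517$ & $-1.015$ \\
$1/3$ & $0.313$ & $-0.524$ & $-0.994$ \\
$1/2$ & $0.311$ & $-0.472$ & $-0.941$ \\
$1$ & $0.387$ & $-0.186$ & $-0.746$ \\
\hline
\end{tabular}
\end{center}

For $r=\frac13$ the crossing has already occurred when $\Omega_m=0.31$. Its
direction is the one preferred by DESI \cite{desi}. However, the departures
from $w=-1$ in the first two rows are much smaller than in the DESI best
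fits, and we have made no fit to data.

\begin{center}
{\bf Dependence on the projection:}
\end{center}

Instead of (\ref{proj}) one may regard $\frac12(g^++g^-)$ as the observed
metric, as in \cite{whz}. Then $R_r^2=\frac12(R_+^2+R_-^2)$ and
$dt^2=\frac12(dt_+^2+dt_-^2)$. At late times $R_-$ and $dt_+$ still dominate,
so the power law in (\ref{late}) is unchanged.

For $\beta=1$ the new coefficients $d_1$ and $d_2$ are continuous in $r$.
For $r\to0$ both projections reduce to $b=s$ and $u=\tau$, for which $P=3$.
Hence $\rho_{\rm eff}$ is initially positive and increasing when $r$ is
small. It must decrease at some later time, because otherwise $R_r$ would
grow at least exponentially. The crossing therefore persists for sufficiently
small $r$.

\section{Conclusions}

We have closed the {\it pc}-RW model by treating $\xi^\mu_\nu$ as the
reaction to an algebraic reality condition. The results are the following.\\
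1) The relation $\xi_1=\beta\xi_0$ with constant $\beta$ is derived. General
covariance leaves one condition which gives dark energy, the reality of the
volume element, with $\beta=1$.\\
2) The flat dust model is solved exactly for every $\beta>0$. The equation of
motion of (I) is its first order in $\Lambda$.\\
3) The observed radius finally follows the power law (\ref{late}). A big rip
and an exponential expansion are excluded, also with curvature and
radiation.\\
4) In the covariant flat dust model, acceleration always occurs and always
ends, and $w$ evolves from $-1$ to $-\frac13$.\\
5) For $r\le\frac13$ this evolution crosses $w=-1$ from below, without a
phantom source in either sector.

These results rest on assumptions i) and ii), and conditions which contain
derivatives of the metric are not covered. The constants $\Lambda$ and $r$
are not predicted. Since $\rho_{0-}/\rho_{0+}=r^9$ for $\beta=1$, the range
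in 5) corresponds to very unequal masses in the two sectors.

We have also taken over from (I), without deriving it, the rule that
observations refer to the pseudo-real geometry. Away from homogeneity, the
volume condition identifies the two sectors only up to volume preserving
maps, and their light cones differ. The growth of structure and the
propagation of light and gravitational waves therefore need further input
before the model can be fully compared with observation.

\begin{thebibliography}{99}
\bibitem{hg} P. O. Hess and W. Greiner, Int. J. Mod. Phys. E {\bf 18} (2009)
51, arXiv:0812.1738.
\bibitem{hmg} P. O. Hess, L. Maghlaoui and W. Greiner, {\it The
Robertson-Walker Metric in a Pseudo-complex General Relativity},
arXiv:1001.5208.
\bibitem{book} P. O. Hess, M. Sch\"afer and W. Greiner, {\it Pseudo-Complex
General Relativity} (Springer, 2015).
\bibitem{ppnp} P. O. Hess, Prog. Part. Nucl. Phys. {\bf 114} (2020) 103809.
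\bibitem{obs} P. O. Hess, {\it Observable consequences of pseudo-complex
General Relativity}, arXiv:2101.04152.
\bibitem{mhwz} L. Maghlaoui, P. O. Hess, F. Weber and C. A. Zen Vasconcellos,
{\it The pseudo-complex Friedmann-Lema\^{\i}tre-Robertson-Walker model and
the time dependence of the Hubble constant}, arXiv:2601.09593.
\bibitem{whz} F. Weber, P. O. Hess and C. A. Zen Vasconcellos, {\it Curvature
Regularization and Dynamical Vacuum Structure in Pseudo-Complex General
Relativity}, arXiv:2609.15916.
\bibitem{af} J. L. Anderson and D. Finkelstein, Am. J. Phys. {\bf 39} (1971)
901.
\bibitem{unruh} W. G. Unruh, Phys. Rev. D {\bf 40} (1989) 1048.
\bibitem{ht} M. Henneaux and C. Teitelboim, Phys. Lett. B {\bf 222} (1989)
195.
\bibitem{bk} A. O. Barvinsky and A. Yu. Kamenshchik, Phys. Lett. B {\bf 774}
(2017) 59, arXiv:1705.09470.
\bibitem{drhr} C. de Rham, L. Heisenberg and R. H. Ribeiro, Class. Quantum
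Grav. {\bf 32} (2015) 035022.
\bibitem{ras} S. R\"as\"anen, JCAP {\bf 11} (2006) 003.
\bibitem{bimod} {\it Bimodular Gravity: Vacuum Evolution with a
Frame-Dependent Phantom Crossing}, arXiv:2511.13562.
\bibitem{hall} B. C. Hall, {\it Lie Groups, Lie Algebras, and
Representations}, 2nd ed. (Springer, 2015).
\bibitem{desi} DESI Collaboration, {\it DESI DR2 Results II: Measurements of
Baryon Acoustic Oscillations and Cosmological Constraints}, arXiv:2503.14738.
\end{thebibliography}

\end{document}
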